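\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\gz}{{\mathbb Z}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spk}[1]{\langle#1\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Maximal $L_p$-regularity without transmission condition]
{Maximal $L_p$-regularity of non-local Dirichlet problems without transmission condition}
\author{Claude}
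\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $p$ for which the Dirichlet realization of a strongly elliptic system of
pseudodifferential operators of arbitrary positive order has maximal regularity in $L_p(\Omega)$, where
$\Omega$ is a bounded $C^1$-domain. They are given by an explicit inequality involving the order and the
principal symbol in the two normal directions. For these $p$ the realization has, after a shift, a bounded
$H_\infty$-calculus. For all other $p$ it does not even generate a semigroup. No transmission condition,
symmetry or positivity is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the theory of quasilinear parabolic problems rests on one linear estimate. A closed, densely defined
operator $A$ in a Banach space $X$ has \emph{maximal $L_q$-regularity} on $(0,T)$ if, for every
$f\in L_q((0,T);X)$, the problem $u'+Au=f$, $u(0)=0$, has a unique solution with $u',Au\in L_q((0,T);X)$.
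For differential boundary value problems, parameter-ellipticity implies this property in $X=L_p$ for all
$1<p<\infty$; see Denk, Hieber, Pr\"uss \cite{DHP}. Denk, Seiler \cite{DS} carried this over to non-local
problems by proving the $\scrR$-boundedness of operator families in Boutet de Monvel's calculus.

That calculus requires integer orders and the transmission condition. It therefore excludes the problem
\[
 \partial_tu+Pu=f\quad\text{in }(0,T)\times\Omega,\qquad
 u=0\quad\text{in }(0,T)\times(\rz^n\setminus\Omega),\qquad u|_{t=0}=0,
\]
for a general elliptic pseudodifferential operator $P$, and already for the fractional Laplacian.
The stationary theory goes back to Vishik and Eskin; see Eskin \cite{Es}, Shamir \cite{Sh} and Grubb \cite{Gr15}.
The parabolic $L_p$-theory is much less complete. Grubb \cite{Gr18} obtained maximal regularity for symmetric,
translation invariant operators with positive jump kernel from Lamberton's theorem \cite{La}.
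Weighted estimates for such operators are due to Choi, Kim, Ryu \cite{CKR} and Dong, Ryu \cite{DR}.
Resolvents of more general operators were studied by Grubb \cite{Gr23}. The result closest to ours is that of
Abels, Grubb \cite{AG25}. They treat scalar $x$-dependent operators of order less than $2$ with even symbol,
under a positivity assumption at the boundary, by perturbation from the Markovian case. To our knowledge,
the question has remained open for complex or non-even symbols, for systems and for higher orders, where no
maximum principle is available.

We answer it for all strongly elliptic systems. Let $m>0$ and $\tau>m$ be real numbers. Let $P=\op(a)$, where
$a:\rz^n\times\rz^n\to\cz^{N\times N}$ is smooth in $\xi$ and satisfies
\begin{equation}\label{eq:symbol}
 \|\partial_\xi^\alpha a(\cdot,\xi)\|_{C^\tau(\rz^n)}\le C_\alpha\spk{\xi}^{2m-|\alpha|}
 \qquad\text{for all }\alpha.
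\end{equation}
We assume that the principal symbol $a_0(x,\xi)=\lim_{t\to\infty}t^{-2m}a(x,t\xi)$ exists uniformly for
$x\in\rz^n$, $|\xi|=1$, and that, for some $c>0$ and $0\le\omega<\pi/2$,
\begin{equation}\label{eq:elliptic}
 \re(a_0(x,\xi)v,v)\ge c|\xi|^{2m}|v|^2,\qquad |\arg(a_0(x,\xi)v,v)|\le\omega
 \qquad(\xi\ne0,\ v\ne0).
\end{equation}
The first inequality implies the second for some $\omega$. Homogeneous symbols such as $|\xi|^{2m}$ are
included, see Section \ref{sec:forms}.

All functions take values in $\cz^N$, and functions on an open set are extended by zero.
For an open set $\Omega$ let $\wt H^m(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^m=H^m_2(\rz^n)$.
The Dirichlet realization of $P$ in $L_2(\Omega)$ is
\[
 Au=(Pu)|_\Omega,\qquad \scrD(A)=\{u\in\wt H^m(\Omega)\mid (Pu)|_\Omega\in L_2(\Omega)\}.
\]
An \emph{$L_p$-realization} is a closed, densely defined operator $A_p$ in $L_p(\Omega)$ such that
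$(\lambda+A_p)^{-1}$ exists and agrees with $(\lambda+A)^{-1}$ on $L_2\cap L_p$ for all large $\lambda>0$.

For $x\in\rz^n$ and a unit vector $\nu$ put
\[
 \calI(x,\nu)=\Big\{\frac{\arg\sigma}{2\pi}\ \Big|\
 \sigma\text{ is an eigenvalue of }a_0(x,-\nu)^{-1}a_0(x,\nu)\Big\}.
\]
If $v$ is an eigenvector, then $\sigma=(a_0(x,\nu)v,v)/(a_0(x,-\nu)v,v)$. Hence
$\calI(x,\nu)\subset[-\frac\omega\pi,\frac\omega\pi]\subset(-\frac12,\frac12)$. The numbers $m+\delta$,
$\delta\in\calI(x,\nu)$, are the real parts of the factorization indices of the Vishik--Eskin theory.
For a bounded $C^1$-domain with inner normal $\nu(x)$, let $\calI(\Omega)$ be the union of the sets
$\calI(x,\nu(x))$, $x\in\partial\Omega$. This is a compact set.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\rz^n$ be a bounded $C^1$-domain and $1<p<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $\big|\delta+\frac1p-\frac12\big|<m+\frac12$ for all $\delta\in\calI(\Omega)$.
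\item[(b)] There is a constant $C$ with $\|\lambda(\lambda+A)^{-1}f\|_{p}\le C\|f\|_{p}$ for all large
 $\lambda>0$ and all $f\in L_2(\Omega)\cap L_p(\Omega)$.
\item[(c)] There is an $L_p$-realization $A_p$, and it has maximal $L_q$-regularity on $(0,T)$ for all
 $1<q<\infty$ and $0<T<\infty$.
\item[(d)] There is an $L_p$-realization $A_p$, and for each $\theta\in(\omega,\pi)$ some translate
 $\lambda_0+A_p$ has a bounded $H_\infty$-calculus on the sector $\Sigma_\theta=\{\lambda\neq0\mid|\arg\lambda|<\theta\}$.
\end{itemize}
\end{theorem}

Condition (a) holds for all $p\in(1,\infty)$ if $a_0$ is even in $\xi$, or if $a_0$ is Hermitian, or if
$2m\ge1$. In general it is a true restriction. For example, the Dirichlet problem for the real operator
$(-\Delta)^{1/8}+\partial_1(-\Delta)^{-3/8}$ has maximal regularity in $L_p(\Omega)$ if and only if
$\frac87<p<8$, in every bounded $C^1$-domain of every dimension; see Section \ref{sec:examples}.

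The proof also applies to rougher sets. We call an open set $\Omega$ \emph{$\eps$-flat} (in the sense of
Reifenberg) if there is $r_0>0$ with the following property: for all $z\in\partial\Omega$ and $r\le r_0$ there
is a unit vector $\nu$ such that, within the ball $B(z,r)$, the set $\Omega$ contains
$\{(x-z)\cdot\nu>\eps r\}$ and is contained in $\{(x-z)\cdot\nu>-\eps r\}$. This class contains domains with
small Lipschitz constant and domains with fractal boundary.

\begin{theorem}\label{thm:rough}
Let $\Omega$ be an open subset of a closed ball $D$, and let $1<p<\infty$.
\begin{itemize}
\item[(i)] If $|\frac1p-\frac12|<\frac mn$, then {\rm(b)}, {\rm(c)} and {\rm(d)} hold.
\item[(ii)] Assume $\calI(x,\nu)\subset(-m,m)$ for all $x\in D$ and $|\nu|=1$. $($This is the case if $a_0$ is
 even or Hermitian, or if $2m\ge1.)$ Then there is $\eps>0$, depending only on $a$ and $D$, such that
 {\rm(b)}, {\rm(c)} and {\rm(d)} hold for all $p$ whenever $\Omega$ is $\eps$-flat.
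\end{itemize}
\end{theorem}

We do not construct a parametrix, and we need no description of $\scrD(A_p)$. Such descriptions are available
for even symbols from Grubb \cite{Gr15} and Abels, Grubb \cite{AG23}. The proof has three parts.
In Section \ref{sec:forms} we show that the resolvent is bounded in $L_2$-spaces with polynomial weights,
in any open set. This is a form of the perturbation method of Davies \cite{Da}, and is related to Jaffard's
theorem \cite{Ja} on matrices with off-diagonal decay.
In Sections \ref{sec:model} and \ref{sec:local} we prove a scale invariant local $L_p$-estimate by reducing it
to a Liouville theorem in the half-space. This strategy was developed for operators with positive kernels by
Ros-Oton, Serra \cite{RS} and Dipierro, Ros-Oton, Serra, Valdinoci \cite{DRSV}; see Grube, Ros-Oton \cite{GR}
for recent boundary regularity results. Here the weighted estimate takes the place of the comparison principle,
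and the solutions may be unbounded at the boundary.
In Section \ref{sec:calculus} we extrapolate the $H_\infty$-calculus from $L_2$ to $L_p$, following ideas of
Blunck, Kunstmann \cite{BK} and Auscher, Coulhon, Duong, Hofmann \cite{ACDH}.
The necessity of (a) is shown in Section \ref{sec:necessity}.

\section{A short review of the $H_\infty$-calculus}\label{sec:review}

An invertible sectorial operator $A$ has a bounded $H_\infty(\Sigma_\theta)$-calculus if
$\|f(A)\|\le C\|f\|_\infty$ for all bounded holomorphic functions $f$ on $\Sigma_\theta$. It suffices to check
this for functions with polynomial decay at $0$ and $\infty$, for which $f(A)$ is a Dunford integral.
The following facts can be found in Haase \cite[Chapter 7]{Ha}, in Kalton, Weis \cite{KW} and Weis \cite{We},
and in Dore \cite{Do}, respectively.

\begin{theorem}\label{thm:facts}
Let $1<p,q<\infty$.
\begin{itemize}
\item[(i)] The Hilbert space operator associated with a densely defined, bounded and coercive form whose
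 numerical range lies in $\overline{\Sigma_\theta}$, $\theta<\pi/2$, has a bounded
 $H_\infty(\Sigma_{\theta'})$-calculus for each $\theta'>\theta$.
\item[(ii)] If $A$ has a bounded $H_\infty(\Sigma_\theta)$-calculus in $L_p$, then
 $\{\lambda(\lambda+A)^{-1}\mid\lambda\in\Sigma_{\pi-\theta'}\}$ is $\scrR$-bounded for $\theta'>\theta$.
 If $\theta<\pi/2$, then $A$ and its translates have maximal $L_q$-regularity on finite intervals.
\item[(iii)] If $A$ has maximal $L_q$-regularity on a finite interval, then $-A$ generates an analytic semigroup.
\end{itemize}
\end{theorem}

In particular, (d) implies (c) and (c) implies (b), for any open set. Let $\calM$ denote the
Hardy--Littlewood maximal operator. The next result is Theorem 2.1 of \cite{ACDH}.

\begin{theorem}\label{thm:ACDH}
Let $2<p<p_0<\infty$, and let $T$ and $\Phi_t$, $t>0$, be bounded linear operators in $L_2(\rz^n)$. Assume that
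\begin{align}
 \Big(t^{-n}\int_B|T(I-\Phi_t)g|^2\Big)^{1/2}&\le C_0\,\calM(|g|^2)(y)^{1/2},\label{eq:ACDH1}\\
 \Big(t^{-n}\int_B|T\Phi_tg|^{p_0}\Big)^{1/p_0}&\le C_0\,\calM(|Tg|^2)(y)^{1/2}\label{eq:ACDH2}
\end{align}
for all $g\in L_2$, all balls $B=B(z,t)$ and all $y\in B$. Assume also that $T$ maps $L_2\cap L_p$ into $L_p$.
Then $\|Tg\|_p\le C\|g\|_p$ for $g\in L_2\cap L_p$, where $C$ depends only on $n,N,p,p_0,C_0$ and the norm of
$T$ in $L_2$.
\end{theorem}

\section{Rescaled forms and weighted estimates}\label{sec:forms}

We use $\hat u(\xi)=\int e^{-ix\xi}u(x)\,dx$, and write $X\lesssim Y$ for $X\le CY$. We need one fact on
symbols of limited smoothness, see Marschall \cite{Ma} or Taylor \cite[Section 2.1]{Ta}: if $b$ satisfies
\eqref{eq:symbol}, then
\begin{equation}\label{eq:mapping}
 \op(b):H^{s+2m}\longrightarrow H^s,\qquad |s|<\tau,
\end{equation}
with a norm that is controlled by finitely many of the constants $C_\alpha$.

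Throughout, $\chi$ is a smooth function with $\chi=1$ on $B(0,1)$ and $\chi=0$ outside $B(0,2)$.
If $a_0$ itself is taken as the symbol, then $\op(\chi(\xi)a_0)$ has a kernel $k(x,x-y)$ that is smooth in the
second argument. Cutting off $k(x,\cdot)$ outside a large ball does not change the Dirichlet realization in a
given bounded set, and it produces a symbol satisfying \eqref{eq:symbol}. So homogeneous symbols are covered.

\subsection{Admissible forms}

For $j\in\gz^n$ let $Q_j=j+[-1,1]^n$.

\begin{definition}
A bounded sesquilinear form $\ff$ on $H^m$ is \emph{admissible}, with constants $C,c>0$ and $\theta<\pi/2$, if
\begin{itemize}
\item[(F1)] $|\ff(u,v)|\le C\spk{j-k}^{-n-2m}\|u\|_{H^m}\|v\|_{H^m}$ whenever $u$ is supported in $Q_k$ and
 $v$ is supported in $Q_j$,
\item[(F2)] $\ff(u,u)\in\overline{\Sigma_\theta}$ and $\re\ff(u,u)\ge c\||D|^mu\|_2^2$ for all $u\in H^m$.
\end{itemize}
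\end{definition}

For $z\in\rz^n$ and $r>0$ put $u_{z,r}(x)=u(z+rx)$. Given $\lambda_0\ge0$, define the forms
\begin{gather*}
 \fa(u,v)=(Pu,v)+\lambda_0(u,v),\qquad \fa_{z,r}(u_{z,r},v_{z,r})=r^{2m-n}\fa(u,v),\\
 \fa_{z,0}(u,v)=(a_0(z,D)u,v).
\end{gather*}

\begin{lemma}\label{lem:forms}
Let $\omega<\theta<\pi/2$. If $\lambda_0$ is large enough, the following hold.
\begin{itemize}
\item[(i)] $\re\fa(u,u)\ge c\|u\|_{H^m}^2$ for some $c>0$.
\item[(ii)] The forms $\fa_{z,r}$, $z\in\rz^n$, $0\le r\le1$, are admissible with angle $\theta$ and with
 constants independent of $z$ and $r$.
\item[(iii)] Let $z_k\to z$, $r_k\to0$ and $\varphi\in C_c^\infty(\rz^n)$. If $u_k\to u$ weakly in $H^m$, with
 supports in a fixed compact set, then $\fa_{z_k,r_k}(u_k,\varphi)\to\fa_{z,0}(u,\varphi)$ and
 $\fa_{z_k,r_k}(\varphi,u_k)\to\fa_{z,0}(\varphi,u)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $e$ be one of the numbers $1$ and $\exp(\pm i(\frac\pi2-\theta))$. By \eqref{eq:elliptic}
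there is $c>0$ with $\re(ea(x,\xi)v,v)\ge4c\spk\xi^{2m}|v|^2$ for large $|\xi|$. This inequality persists for
the mollification $a^\eps$ of $a$ with respect to $x$. The classical G{\aa}rding inequality gives
$\re e(\op(a^\eps)u,u)\ge2c\|u\|_{H^m}^2-C_\eps\|u\|_2^2$. By \eqref{eq:mapping}, applied with an exponent
$\tau'\in(m,\tau)$, the operator $\op(a-a^\eps):H^m\to H^{-m}$ has norm at most $c$ for small $\eps$. Hence
$\re e\fa(u,u)\ge c\|u\|_{H^m}^2$ for large $\lambda_0$. This gives (i), and (F2) for $r>0$ follows by scaling.
For $r=0$, (F2) follows from Plancherel's theorem.

\textbf{Step 2.} The form $\fa_{z,r}$ has the symbol $b(x,\xi)=r^{2m}(a(z+rx,\xi/r)+\lambda_0)$ if $r>0$, and
$b=a_0(z,\xi)$ if $r=0$. In both cases
\[
 \|\partial_\xi^\alpha b(\cdot,\xi)\|_{C^\tau}\lesssim(r+|\xi|)^{2m-|\alpha|}\qquad(\xi\ne0).
\]
Decompose $b$ dyadically according to the size of $r+|\xi|$. By integration by parts, the piece with
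$r+|\xi|\approx2^l$ has a kernel of size $O(2^{l(n+2m)}(1+2^l|x-y|)^{-M})$ for any $M$. Summing, we see that
the kernel of $\op(b)$ is $O(|x-y|^{-n-2m})$ off the diagonal. Likewise, the kernel of $\op(\chi b)$ is
$O(\spk{x-y}^{-n-2m})$, so this operator is bounded in $L_2$. The symbols $(1-\chi)b$ satisfy \eqref{eq:symbol}
uniformly. By \eqref{eq:mapping},
\begin{equation}\label{eq:shifted}
 |\fa_{z,r}(u,v)|\lesssim\|u\|_{H^{m+s}}\|v\|_{H^{m-s}}\qquad\text{for }|s|<\min(m,\tau-m).
\end{equation}
Now (F1) follows from the kernel bound if $Q_j\cap Q_k=\emptyset$, and from \eqref{eq:shifted} otherwise.

\textbf{Step 3.} The symbols of $\fa_{z_k,r_k}$ converge pointwise to $a_0(z,\xi)$ for $\xi\neq0$. By dominated
convergence the forms converge on $C_c^\infty\times C_c^\infty$. Since $u_k\to u$ strongly in $H^{m-s}$ for
$s>0$, (iii) follows from \eqref{eq:shifted}.
\end{proof}

From now on we fix $\theta\in(\omega,\pi/2)$ and $\lambda_0$ as in the lemma, and we write $A$ for the operator
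associated with $\fa$ on $\wt H^m(\Omega)$. This shift does not affect the statements (a)--(d).

Apart from the properties of $a_0$, only Lemma \ref{lem:forms} will be used. The lemma remains true for the
adjoint form $\overline{\fa(v,u)}$, with $a_0^*$ in place of $a_0$. So all results below apply to $A^*$ as well.
The eigenvalues of $(a_0(x,-\nu)^*)^{-1}a_0(x,\nu)^*$ are the complex conjugates of those of
$a_0(x,-\nu)^{-1}a_0(x,\nu)$. Hence passing to $A^*$ replaces $\calI(x,\nu)$ by $-\calI(x,\nu)$.

\subsection{Polynomial weights}

Let
\[
 w(x)=\spk x^{-n/2-m},\qquad H^m_-=\{u\mid wu\in H^m\},\qquad H^m_+=\{v\mid w^{-1}v\in H^m\},
\]
and $w_\eps(x)=w(\eps x)$ for $0<\eps\le1$. For fixed $\eps$, the functions $(w_\eps/w)^{\pm1}$ are bounded
together with all derivatives, and hence are multipliers of $H^m$. Fix a smooth partition of unity
$\phi_j=\phi_0(\cdot-j)$, $j\in\gz^n$, with $\phi_j$ supported in $Q_j$. Recall that $\|u\|_{H^m}^2$ is
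equivalent to $\sum_j\|\phi_ju\|_{H^m}^2$.

\begin{lemma}\label{lem:conj}
Let $\ff$ be admissible and $\vartheta=\min(m,\frac12)$. For compactly supported $u,v\in H^m$,
\[
 |\ff(w_\eps^{-1}u,w_\eps v)-\ff(u,v)|\lesssim\eps^\vartheta\|u\|_{H^m}\|v\|_{H^m}.
\]
In particular, $\ff$ extends to a bounded form on $H^m_-\times H^m_+$, and the inequality then holds for all
$u,v\in H^m$.
\end{lemma}

\begin{proof}
On a unit neighbourhood of $Q_k$, the functions $(w_\eps/w_\eps(k))^{\pm1}-1$ and each of their derivatives are
$O(\eps)$, uniformly in $k$. By (F1), the left-hand side is therefore bounded by a constant times
$\sum_{j,k}M_{jk}\|\phi_ku\|_{H^m}\|\phi_jv\|_{H^m}$, where
\[
 M_{jk}=\spk{j-k}^{-n-2m}\Big(\Big|\frac{w_\eps(j)}{w_\eps(k)}-1\Big|+\eps\frac{w_\eps(j)}{w_\eps(k)}\Big).
\]
We split this matrix into three parts and estimate their norms in $\ell_2(\gz^n)$.

If $\eps|j-k|\le1$, then
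$M_{jk}\lesssim\eps\spk{j-k}^{1-n-2m}\lesssim\eps^\vartheta\spk{j-k}^{\vartheta-n-2m}$.
This part has norm $O(\eps^\vartheta)$.

If $\eps|j-k|>1$ and $\spk{\eps k}\le2\spk{\eps j}$, then $M_{jk}\lesssim|j-k|^{-n-2m}$.
This part has norm $O(\eps^{2m})$.

In the remaining case $\eps|j-k|\ge\spk{\eps k}/2$, so
$M_{jk}\lesssim\eps^{n+2m}w_\eps(j)w_\eps(k)$. Since $\sum_jw_\eps(j)^2\lesssim\eps^{-n}$, this part has
Hilbert--Schmidt norm $O(\eps^{2m})$.
\end{proof}

For $\varphi\in C_c^\infty$, (F1) gives $|\ff(\phi_ju,\varphi)|\le C_\varphi w(j)^2\|\phi_ju\|_{H^m}$. So the
series $\ff(u,\varphi)=\sum_j\ff(\phi_ju,\varphi)$ converges uniformly for $u$ in bounded subsets of $H^m_-$
and for all forms with given constants. Together with Lemma \ref{lem:forms}(iii) this shows that
\begin{equation}\label{eq:limit}
 \fa_{z_k,r_k}(u_k,\varphi)\to\fa_{z,0}(u,\varphi)\quad\text{if }z_k\to z,\ r_k\to0,\
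 u_k\to u\text{ weakly in }H^m_-.
\end{equation}

\begin{lemma}\label{lem:weighted}
Let $\ff$ be admissible, $\theta<\theta'<\pi$, $|\lambda|=1$ and $|\arg\lambda|\le\pi-\theta'$. Let $U$ be open,
let $u$ belong to the closure of $C_c^\infty(U)$ in $H^m_-$, and let $wf\in L_2$. If
$\ff(u,\varphi)+\lambda(u,\varphi)=(f,\varphi)$ for all $\varphi\in C_c^\infty(U)$, then
\[
 \|wu\|_{H^m}\le C\|wf\|_2 .
\]
The constant $C$ depends only on $n,m,\theta'$ and the admissibility constants.
\end{lemma}

\begin{proof}
The function $w_\eps^2u$ lies in the closure of $C_c^\infty(U)$ in $H^m_+$, so we may test the equation with it.
For $v=w_\eps u$ we get $\ff(w_\eps^{-1}v,w_\eps v)+\lambda\|v\|_2^2=(w_\eps f,v)$. By (F2),
$|\ff(v,v)+\lambda\|v\|_2^2|\gtrsim\|v\|_{H^m}^2$. Lemma \ref{lem:conj} with a sufficiently small fixed $\eps$
now yields $\|v\|_{H^m}\lesssim\|w_\eps f\|_2$.
\end{proof}

We measure the size of a function near $z$ at scale $r$ by
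\[
 E(u;z,r)=\|wu_{z,r}\|_2=\Big(r^{-n}\int\Big\langle\frac{x-z}{r}\Big\rangle^{-n-2m}|u(x)|^2\,dx\Big)^{1/2}.
\]
The following properties are elementary:
\begin{align}
 E(u;z,r)&\le(R/r)^{n/2}E(u;z,R)&&\text{if }r\le R,\label{eq:E1}\\
 E(u;y,r)&\lesssim E(u;z,r)&&\text{if }|y-z|\le4r,\label{eq:E2}\\
 E(u;z,r)^2&\lesssim\calM(|u|^2)(y)&&\text{if }|y-z|\le r.\label{eq:E3}
\end{align}

\begin{corollary}\label{cor:weighted}
Let $\Omega$ be a bounded open set and $z\in\rz^n$.
\begin{itemize}
\item[(i)] For $u\in\scrD(A)$ and $0<r\le1$ we have
 $\|wu_{z,r}\|_{H^m}\lesssim E(u;z,r)+r^{2m}E(Au;z,r)$, with a constant independent of $\Omega$.
\item[(ii)] Let $\theta<\theta'<\pi$, $|\arg\lambda|\le\pi-\theta'$ and $r=|\lambda|^{-1/2m}$. Then
 $E(\lambda(\lambda+A)^{-1}f;z,r)\lesssim E(f;z,r)$ for all $f\in L_2(\Omega)$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $\fa_{z,r}(u_{z,r},\varphi)=r^{2m}((Au)_{z,r},\varphi)$ for test functions $\varphi$ in
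$(\Omega-z)/r$. Adding $(u_{z,r},\varphi)$ to both sides and applying Lemma \ref{lem:weighted} gives (i).
Adding $r^{2m}\lambda(u_{z,r},\varphi)$ gives (ii) for $r\le1$. For $r\ge1$, any two values of $w((x-z)/r)$,
$x\in\Omega$, are comparable. Then (ii) follows from the resolvent estimate in $L_2(\Omega)$.
\end{proof}

\section{The model problems}\label{sec:model}

Fix $z\in\rz^n$ and write $b(\xi)=a_0(z,\xi)$. Splitting $b=\chi b+(1-\chi)b$ as before, one sees that, for
some integer $l$,
\begin{equation}\label{eq:decay}
 |b(D)^*v(x)|\lesssim\spk x^{-n-2m}\max_{|\alpha|\le l}\sup_y\spk y^{n+2m}|\partial^\alpha v(y)|.
\end{equation}
The same holds for every symbol that is smooth off the origin and homogeneous of degree $2m$. By continuity,
$\fa_{z,0}(u,\varphi)=\int(u,b(D)^*\varphi)\,dx$ for $u\in H^m_-$ and $\varphi\in C_c^\infty$.

\begin{theorem}\label{thm:liouville}
Assume one of the following:
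\begin{itemize}
\item[(i)] $U=\rz^n$ and $\beta<0$;
\item[(ii)] $U=\{x\cdot\nu>0\}$, $\beta\le0$, and $\beta<m+\delta$ for all $\delta\in\calI(z,\nu)$.
\end{itemize}
Let $u\in H^m_-$ be supported in $\overline U$. If $\fa_{z,0}(u,\varphi)=0$ for all $\varphi\in C_c^\infty(U)$,
and if $E(u;0,R)\lesssim R^\beta$ for $R\ge1$, then $u=0$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Call $v$ a solution if $v\in H^m_-$ is supported in $\overline U$ and satisfies the equation.
By truncation, translation and mollification, $v$ then lies in the closure of $C_c^\infty(U)$ in $H^m_-$.
Dilates of solutions are solutions. So Lemma \ref{lem:weighted} shows that $g=wv_{0,R}$ satisfies
$\|g\|_{H^m}\lesssim E(v;0,R)$.

Let $|h|\le1$ and $U+h=U$. Then $v^h=v(\cdot+h)-v$ is a solution. With $\eta=h/R$ we have
\[
 w(x)(v^h)_{0,R}(x)=g(x+\eta)-g(x)+\Big(\frac{w(x)}{w(x+\eta)}-1\Big)g(x+\eta).
\]
Hence $E(v^h;0,R)\lesssim R^{-m'}E(v;0,R)$ for $R\ge1$, where $m'=\min(m,1)$. By \eqref{eq:E1}, any $k$-fold
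difference $v$ of $u$ of this kind satisfies $E(v;0,1)\lesssim R^{n/2+\beta-km'}$ for all $R\ge1$. So $v=0$
if $k$ is large.

In case (i) it follows that $u$ is a polynomial, and $u=0$ because $\beta<0$. In case (ii) we rotate the
coordinates so that $\nu=e_n$. Then $u=\sum_{|\alpha|<k}(x')^\alpha c_\alpha(x_n)$. If the degree in $x'$ were
positive, we would have $\int_{B(0,R)}|u|^2\gtrsim R^{n+1}$ for large $R$, contradicting $\beta\le0$. Hence
$u=c(x_n)$, where $c\in H^m_{\rm loc}(\rz)$ is supported in $[0,\infty)$. Moreover,
$\int\spk x^{-1-2m}|c(x)|^2dx<\infty$ and
\begin{equation}\label{eq:cgrowth}
 \|c\|_{L_2(0,R)}\lesssim R^{\beta+1/2}\quad(R\ge1),\qquad
 \|c\|_{L_2(0,R)}\lesssim R^{m}\quad(R\le1).
\end{equation}
To see the second bound, note that on $(0,R)$ the function $c$ coincides with the $k$-th backward difference
of $\chi c$ with step $R$. For $k\ge m$ this difference has $L_2$-norm $O(R^m)$.

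\textbf{Step 2.} Test the equation with $\varphi=\varphi_1(x')\psi(x_n)$, where $\int\varphi_1=1$, and
integrate first over $x'$. This gives $\int(c,b_1(D)^*\psi)\,dx=0$ for all $\psi\in C_c^\infty(0,\infty)$, where
$b_1(\xi)=|\xi|^{2m}b(\pm\nu)$ for $\pm\xi>0$. We multiply $b_1$ from the left by $b(-\nu)^{-1}$ and choose a
basis in which $b(-\nu)^{-1}b(\nu)$ is upper triangular. Treating the components of $c$ one after the other,
starting with the last, we may assume that $c$ is scalar and that $b_1(\xi)$ equals $\sigma|\xi|^{2m}$ for
$\xi>0$ and $|\xi|^{2m}$ for $\xi<0$. Here $\sigma$ is an eigenvalue of $b(-\nu)^{-1}b(\nu)$. With principal
branches, put
\begin{equation}\label{eq:kappa}
 \kappa=m+\frac{\log\sigma}{2\pi i}.
\end{equation}
Then $|\re\kappa-m|<\frac12$, $\beta<\re\kappa$, and
$b_1(\xi)=e^{i\pi(\kappa-m)}(i\xi)^\kappa(-i\xi)^{2m-\kappa}$. The equation becomes
\begin{equation}\label{eq:1d}
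 \int c\;\Lambda\psi\,dx=0,\qquad\psi\in C_c^\infty(0,\infty),
\end{equation}
where $\Lambda$ has the symbol $(-i\xi)^\kappa(i\xi)^{2m-\kappa}$. By \eqref{eq:decay} and truncation,
\eqref{eq:1d} extends to all smooth $\psi$ with support in $(0,\infty)$ whose derivatives of all orders
$\ge0$ are $O(x^{-2-2m})$.

\textbf{Step 3.} Let $Y_\zeta=x_+^{-\zeta-1}/\Gamma(-\zeta)$, $\zeta\in\cz$, be the Riemann--Liouville
distributions, and let $\check Y_\zeta$ be their reflections. They are supported in $[0,\infty)$ and form a
group under convolution. For $\re\zeta>-1$, the Fourier transform of $Y_\zeta$ is $(i\xi)^\zeta$.
Put $W=Y_\kappa*c$, so that
\[
 W(g)=\int c\,(\check Y_\kappa*g)\,dx,\qquad g\in C_c^\infty(\rz).
\]
If $g\in C_c^\infty(0,\infty)$ and $k$ is a large integer, then $\psi=Y_{k-2m+\kappa}*g$ is allowed in
\eqref{eq:1d}, and $\Lambda\psi=\check Y_\kappa*g^{(k)}$. Therefore $W^{(k)}=0$ on $(0,\infty)$, and $W$ is a
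polynomial there.

For any $g\in C_c^\infty(\rz)$, the function $\check Y_\kappa*g$ is smooth and vanishes on some half-line
$(C_g,\infty)$. By homogeneity,
\[
 |W(g(\cdot/R))|\lesssim R^{1/2-\re\kappa}\|c\|_{L_2(0,C_gR)},\qquad R>0.
\]
By \eqref{eq:cgrowth} this is $O(R^{1+\beta-\re\kappa})=o(R)$ as $R\to\infty$. So the polynomial vanishes, and
$W$ is a finite combination of derivatives of the Dirac measure at $0$. As $R\to0$, the same bound is
$O(R^{m+1/2-\re\kappa})=o(1)$, which forces $W=0$. Hence $c=Y_{-\kappa}*W=0$.
\end{proof}

\section{Local estimates up to the boundary}\label{sec:local}

Let $\Omega$ be an open subset of the closed ball $D$, and put $d(x)=\operatorname{dist}(x,\partial\Omega)$.
For $u\in\scrD(A^J)$ let
\[
 S_J(u;z,t)=\sum_{k=0}^Jt^{2mk}E(A^ku;z,t).
\]

\begin{definition}
Let $2<p_0<\infty$. We say that $A$ has property $(\mathrm L_{p_0})$ if there is an integer $J$ such that
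\begin{equation}\label{eq:local}
 \Big(t^{-n}\int_{B(z,t)}|u|^{p_0}\Big)^{1/p_0}\lesssim S_J(u;z,t)
\end{equation}
for all $u\in\scrD(A^J)$, $z\in\rz^n$ and $0<t\le1$.
\end{definition}

This property does not change when a constant is added to $A$. In particular, it is independent of the choice
of $\theta$ and $\lambda_0$.

\begin{theorem}\label{thm:local}
The operator $A$ has property $(\mathrm L_{p_0})$ in each of the following cases.
\begin{itemize}
\item[(i)] $\frac1{p_0}>\frac12-\frac mn$.
\item[(ii)] $\Omega$ is a $C^1$-domain and $m+\delta>-\frac1{p_0}$ for all $\delta\in\calI(\Omega)$.
\item[(iii)] $m+\delta>0$ for all $\delta\in\calI(x,\nu)$, $x\in D$, $|\nu|=1$, and $\Omega$ is $\eps$-flat,
 where $\eps>0$ depends only on $a$ and $D$.
\end{itemize}
\end{theorem}

The proof is based on the following inequality, in which $\beta\le0$ and $L\ge2$:
\begin{equation}\label{eq:step}
 E(u;z,r)\le\frac12\sup_{1\le R\le L}R^{-\beta}E(u;z,Rr)+Lr^{2m}E(Au;z,r)
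 \quad\text{for all }u\in\scrD(A).
\end{equation}

\begin{lemma}\label{lem:blowup}
\begin{itemize}
\item[(i)] For $\beta<0$ there is $L$, independent of $\Omega$, such that \eqref{eq:step} holds whenever
 $r\le1/L$ and $B(z,Lr)\subset\Omega$.
\item[(ii)] Let $\calN\subset D\times\mathbb S^{n-1}$ be compact. Let $\beta\le0$ satisfy $\beta<m+\delta$ for
 all $\delta\in\calI(z,\nu)$, $(z,\nu)\in\calN$. Then there is $L$, independent of $\Omega$, such that
 \eqref{eq:step} holds whenever $r\le1/L$, $(z,\nu)\in\calN$ and, within the ball $B(z,Lr)$,
 \begin{equation}\label{eq:flat}
  \{(x-z)\cdot\nu>r/L\}\subset\Omega\subset\{(x-z)\cdot\nu>-r/L\}.
 \end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the assertion fails for every $L=k$, with data $\Omega_k,z_k,r_k,u_k$ and, in case (ii), $\nu_k$.
We may assume that $z_k\to z$ and $\nu_k\to\nu$. Put $U=\rz^n$ in case (i) and $U=\{x\cdot\nu>0\}$ in case (ii).
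Let $v_k=(u_k)_{z_k,r_k}$ and $f_k=r_k^{2m}(Au_k)_{z_k,r_k}$, where $A$ refers to $\Omega_k$. After
normalization,
\[
 \|wv_k\|_2=1,\qquad\|wf_k\|_2\le1/k,\qquad E(v_k;0,R)\le2R^\beta\quad(1\le R\le k).
\]
By Corollary \ref{cor:weighted}(i), the sequence $v_k$ is bounded in $H^m_-$. A subsequence converges to some
$v$, weakly in $H^m_-$ and strongly in $L_{2,\rm loc}$. For $1\le R\le k$ we have
\[
 \int_{|x|>R}w^2|v_k|^2\lesssim R^{-2m}E(v_k;0,R)^2\lesssim R^{-2m}.
\]
Hence $\|wv\|_2=1$. Fatou's lemma gives $E(v;0,R)\le2R^\beta$ for all $R\ge1$.

The geometric assumptions imply that $v$ is supported in $\overline U$. They also imply that each
$\varphi\in C_c^\infty(U)$ is supported in $(\Omega_k-z_k)/r_k$ for large $k$. Thus
$\fa_{z_k,r_k}(v_k,\varphi)=(f_k,\varphi)\to0$, and \eqref{eq:limit} yields $\fa_{z,0}(v,\varphi)=0$.
By Theorem \ref{thm:liouville}, $v=0$. This is a contradiction.
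\end{proof}

In the rest of this section $K$ is the smallest integer with $4mK>n$.

\begin{lemma}\label{lem:iteration}
Let $L'\ge L$ and $t>0$. Assume that \eqref{eq:step} holds at the point $z$ for all $r\le t/L'$. Then
\[
 E(u;z,r)\le C(r/t)^\beta S_K(u;z,t)\qquad(u\in\scrD(A^K),\ 0<r\le t),
\]
where $C$ depends only on $L'$, $n$ and $m$.
\end{lemma}

\begin{proof}
Put $N_\gamma(u)=\sup_{0<r\le t}(r/t)^{-\gamma}E(u;z,r)$. Inequality \eqref{eq:step} remains true if $\beta$ is
replaced by any $\gamma\le\beta$. We multiply it by $(r/t)^{-\gamma}$ and use it for $r\le t/L'$. For
$t/L'\le r\le t$ we use \eqref{eq:E1}. We take the supremum over $r\in[\rho,t]$, which is finite, absorb the
term with the factor $\frac12$, and let $\rho\to0$. This gives
\[
 N_\gamma(u)\lesssim E(u;z,t)+t^{2m}N_{\gamma-2m}(Au).
\]
Apply this to $A^ku$ with $\gamma=\beta-2mk$, $k=0,\dots,K-1$. Since $\beta-2mK\le-n/2$, \eqref{eq:E1} shows
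that $N_{\beta-2mK}(A^Ku)\le E(A^Ku;z,t)$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:interior}
Let $2<p_0<\infty$, $0<t\le1$ and $B(z,2t)\subset\Omega$. Then
\[
 \Big(t^{-n}\int_{B(z,t/2)}|u|^{p_0}\Big)^{1/p_0}\lesssim S_K(u;z,t),\qquad u\in\scrD(A^K).
\]
\end{lemma}

\begin{proof}
Let $m'=\min(m,1)$ and choose $\gamma<0$ such that $\eta:=2m'/p_0+\gamma(1-2/p_0)>0$. Write $S=S_K(u;z,t)$.
By Lemma \ref{lem:blowup}(i), Lemma \ref{lem:iteration} and \eqref{eq:E2}, we have
$E(u;y,r)\lesssim(r/t)^\gamma S$ for $y\in B(z,t)$ and $r\le t$. Put $v(x)=\chi(2x)u_{z,t}(x)$. Then
\[
 r^{-n}\int_{B(y,r)}|v|^2\lesssim r^{2\gamma}S^2\quad(y\in\rz^n,\ r\le1),\qquad \|v\|_{H^m}\lesssim S,
\]
the second bound by Corollary \ref{cor:weighted}(i). Let $v_j$ be the mollification of $v$ at scale $2^{-j}$,
$j\ge0$. The two bounds give $\|v_j\|_\infty\lesssim2^{-j\gamma}S$ and
$\|v_{j+1}-v_j\|_2\lesssim2^{-jm'}S$. By H\"older's inequality,
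$\|v_{j+1}-v_j\|_{p_0}\lesssim2^{-j\eta}S$. Since also $\|v_0\|_{p_0}\lesssim S$, summation yields
$\|v\|_{p_0}\lesssim S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Case (i) follows from Corollary \ref{cor:weighted}(i) and the embedding $H^m\subset L_{p_0}$.

\textbf{Step 1.} In case (ii) let $\calN=\{(z,\nu(z))\mid z\in\partial\Omega\}$, and choose $\beta$ with
$-1/p_0<\beta<\min(0,m+\min\calI(\Omega))$. Let $L$ be given by Lemma \ref{lem:blowup}(ii). Since
$\partial\Omega$ is compact and $C^1$, \eqref{eq:flat} holds for all $(z,\nu)\in\calN$ and all sufficiently
small $r$, uniformly in $z$.

In case (iii) let $\calN=D\times\mathbb S^{n-1}$ and $\beta=0$. Let $L$ be given by Lemma \ref{lem:blowup}(ii),
and put $\eps=L^{-2}$. For $z\in\partial\Omega$ and $Lr\le r_0$, \eqref{eq:flat} then holds with some $\nu$.

In both cases there is $r_1>0$ such that \eqref{eq:step} holds for all $z\in\partial\Omega$ and $r\le r_1$.
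We apply Lemma \ref{lem:iteration} with $L'=\max(L,1/r_1)$ to $u,Au,\dots,A^Ku$ and obtain
\begin{equation}\label{eq:boundary}
 S_K(u;z,r)\lesssim(r/t)^\beta S_{2K}(u;z,t)\qquad(z\in\partial\Omega,\ 0<r\le t\le1).
\end{equation}

\textbf{Step 2.} Fix $z\in\rz^n$ and $t\le1$, and write $S=S_{2K}(u;z,t)$. For $y\in\Omega\cap B(z,t)$ put
$t_y=\min(d(y)/2,t)$. We claim that $S_K(u;y,t_y)\lesssim(t_y/t)^\beta S$. If $t_y=t$, this is \eqref{eq:E2}.
Otherwise choose $y^*\in\partial\Omega$ with $|y-y^*|=2t_y$. Then $|y^*-z|\le3t$, and the claim follows from
\eqref{eq:E2} and \eqref{eq:boundary} at $y^*$. Lemma \ref{lem:interior} now gives
\[
 \int_{B(y,t_y/2)}|u|^{p_0}\lesssim t_y^n(t_y/t)^{\beta p_0}S^{p_0}.
\]
By Vitali's lemma, $\Omega\cap B(z,t)$ is covered by a sequence of these balls such that the balls
$B(y,t_y/10)$ are disjoint. On $B(y,t_y/10)$ the function $\min(d,t)$ is comparable to $t_y$. Therefore
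\[
 \int_{B(z,t)}|u|^{p_0}\lesssim S^{p_0}\int_{\Omega\cap B(z,2t)}\Big(\frac{\min(d(x),t)}{t}\Big)^{\beta p_0}dx.
\]
The last integral is $O(t^n)$. In case (iii) this is trivial, since $\beta=0$. In case (ii) it follows from
$\beta p_0>-1$ and the bound $|\{x\in B(z,2t)\mid d(x)<\rho\}|\lesssim\rho\,t^{n-1}$ for $\rho\le t$.
\end{proof}

\section{Bounded $H_\infty$-calculus and maximal regularity}\label{sec:calculus}

\begin{theorem}\label{thm:extra}
Let $\Omega$ be bounded and open, $2<p<p_0<\infty$ and $\theta<\theta'<\pi$. If $A$ has property
$(\mathrm L_{p_0})$, then
\begin{equation}\label{eq:calculus}
 \|f(A)g\|_p\lesssim\|f\|_\infty\|g\|_p\qquad(f\in H_\infty(\Sigma_{\theta'}),\ g\in L_2(\Omega)\cap L_p(\Omega)).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We may assume that $4mJ>n$ in \eqref{eq:local}. Covering $\Omega$ by finitely many unit balls
and using the invertibility of $A$, we get
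\begin{equation}\label{eq:global}
 \|u\|_{p_0}\lesssim\|A^Ju\|_2,\qquad u\in\scrD(A^J).
\end{equation}
If $t\ge1$ and $B(z,t)$ meets $\Omega$, then $S_J(u;z,t)\gtrsim t^{2mJ-n/2}\|A^Ju\|_2$. Hence \eqref{eq:local}
holds for all $t>0$.

Let $\|f\|_\infty\le1$ and $f_k(\lambda)=f(\lambda)(1+\lambda/k)^{-J}$. These functions are uniformly bounded
on $\Sigma_{\theta'}$, and $f_k(A)\to f(A)$ strongly in $L_2$. By Fatou's lemma it suffices to bound the
operators $T=f_k(A)$ in $L_p$, uniformly in $k$. They are uniformly bounded in $L_2$ by
Theorem \ref{thm:facts}(i), and they map $L_2(\Omega)$ into $L_p(\Omega)$ by \eqref{eq:global}. Put
\[
 R_t=(I+t^{2m}A)^{-1},\qquad \Phi_t=I-(I-R_t^J)^J.
\]
We regard $T$ and $\Phi_t$ as operators in $L_2(\rz^n)$, by restriction to $\Omega$ and extension by zero, and
verify the assumptions of Theorem \ref{thm:ACDH}. Fix $B=B(z,t)$ and $y\in B$. We may assume that $g$ vanishes
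outside $\Omega$.

\textbf{Step 2.} The operator $\Phi_t$ is a linear combination of $R_t^{jJ}$, $1\le j\le J$. Since
$t^{2m}AR_t=I-R_t$, each operator $(t^{2m}A)^l\Phi_t$ with $l\le J$ is a polynomial in $R_t$ whose coefficients
do not depend on $t$. Corollary \ref{cor:weighted}(ii) and \eqref{eq:E3} give
\[
 S_J(\Phi_th;z,t)\lesssim E(h;z,t)\lesssim\calM(|h|^2)(y)^{1/2}.
\]
Take $h=Tg$. As $T$ commutes with $\Phi_t$, \eqref{eq:ACDH2} follows from \eqref{eq:local}.

\textbf{Step 3.} We have $T(I-\Phi_t)=\psi(A)$, where
\[
 \psi(\lambda)=f_k(\lambda)\big(1-(1+t^{2m}\lambda)^{-J}\big)^J,\qquad
 |\psi(\lambda)|\lesssim\min(1,|t^{2m}\lambda|^J)\quad\text{on }\Sigma_{\theta'}.
\]
Write $G=\calM(|g|^2)(y)^{1/2}$ and $g=g_1+g_2$, where $g_1=g1_{B(z,2t)}$. By the calculus in $L_2$,
$t^{-n/2}\|\psi(A)g_1\|_2\lesssim G$. For $g_2$ we choose $\theta''\in(\theta,\theta')$ and use
\[
 \psi(A)g_2=\frac1{2\pi i}\int_{\partial\Sigma_{\theta''}}\psi(\lambda)h_\lambda\,\frac{d\lambda}\lambda,
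 \qquad h_\lambda=\lambda(\lambda-A)^{-1}g_2.
\]
Let $r=|\lambda|^{-1/2m}$. If $r\ge t$, Corollary \ref{cor:weighted}(ii) and \eqref{eq:E3} give
\[
 t^{-n/2}\|h_\lambda\|_{L_2(B)}\lesssim(r/t)^{n/2}E(h_\lambda;z,r)\lesssim(r/t)^{n/2}G.
\]
If $r<t$, then $E(g_2;x,r)\lesssim(r/t)^mE(g;z,t)$ for $x\in B$, because $g_2$ vanishes on $B(z,2t)$.
By Fubini's theorem and Corollary \ref{cor:weighted}(ii),
\[
 \|h_\lambda\|_{L_2(B)}^2\lesssim\int_BE(h_\lambda;x,r)^2dx\lesssim\int_BE(g_2;x,r)^2dx
 \lesssim t^n(r/t)^{2m}G^2.
\]
Altogether,
\[
 t^{-n/2}\|\psi(A)g_2\|_{L_2(B)}\lesssim
 G\int_0^t\Big(\frac rt\Big)^m\frac{dr}r+G\int_t^\infty\Big(\frac tr\Big)^{2mJ-n/2}\frac{dr}r\lesssim G.
\]
This proves \eqref{eq:ACDH1}, and Theorem \ref{thm:ACDH} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough} and of {\rm(a)}$\Rightarrow${\rm(d)} in Theorem \ref{thm:main}]
With $1/p+1/p'=1$, condition (a) says that
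\begin{equation}\label{eq:two}
 m+\delta>-\frac1p\quad\text{and}\quad m-\delta>-\frac1{p'}\qquad\text{for all }\delta\in\calI(\Omega).
\end{equation}
Let $p>2$. In each of the situations considered, Theorem \ref{thm:local} provides $(\mathrm L_{p_0})$ for some
$p_0>p$. So \eqref{eq:calculus} holds. For $p<2$ we apply the same argument to $A^*$ and $p'$, and obtain
\eqref{eq:calculus} by duality. For $p=2$ it is Theorem \ref{thm:facts}(i).

In particular, the operators $(\lambda+A)^{-1}$ extend to a pseudo-resolvent $R(\lambda)$ in $L_p(\Omega)$, and
$\lambda R(\lambda)$ is bounded on $\Sigma_{\pi-\theta''}$ for each $\theta''>\theta$. As $\lambda\to+\infty$,
$\lambda R(\lambda)$ tends to the identity strongly in $L_2$, hence weakly in $L_p$. So $R(\lambda)$ is injective
with dense range, and it is the resolvent of a densely defined sectorial operator $A_p$. The Dunford integrals
for $1+A_p$ and $1+A$ agree on $L_2\cap L_p$. By \eqref{eq:calculus}, the invertible operator $1+A_p$ has a
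bounded $H_\infty(\Sigma_{\theta'})$-calculus. Since $\theta$ and $\theta'$ may be taken arbitrarily close to
$\omega$, this proves (d). We have already seen that (d) implies (c) and (b).
\end{proof}

\section{Necessity of the index condition}\label{sec:necessity}

\subsection{The converse implication}

\begin{proof}[Proof of {\rm(b)}$\Rightarrow${\rm(a)} in Theorem \ref{thm:main}]
Assume that (b) holds and \eqref{eq:two} fails. If necessary we pass to $A^*$ and $p'$. Then there are
$z\in\partial\Omega$ and $\delta\in\calI(z,\nu(z))$ with $m+\delta\le-1/p$. As $m+\delta>-1/2$, we have $p>2$.
Choose coordinates with $\nu(z)=e_n$, and put $U=\{x_n>0\}$, $b(\xi)=a_0(z,\xi)$ and $b_\pm=b(\pm e_n)$.

\textbf{Step 1.} Let $g\in C_c^\infty(U)$. For small $r$, the function $g^r(x)=g((x-z)/r)$ is supported in
$\Omega$. Let $\lambda=r^{-2m}$ and $v_r=(\lambda(\lambda+A)^{-1}g^r)_{z,r}$. Then
$\fa_{z,r}(v_r,\varphi)+(v_r,\varphi)=(g,\varphi)$ for test functions in $(\Omega-z)/r$. By (F2) the functions
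$v_r$ are bounded in $H^m$, and by (b) we have $\|v_r\|_p\le C\|g\|_p$. Let $v$ be a weak limit as $r\to0$.
It is supported in $\overline U$, so $v\in\wt H^m(U)$. By \eqref{eq:limit},
\[
 (1+b(D))v=g\quad\text{in }U,\qquad\|v\|_p\le C\|g\|_p.
\]

\textbf{Step 2.} Let $A_1$ be the Dirichlet realization in $L_2(0,\infty)$ of the operator with symbol
$b_1(\xi)=b(\xi e_n)$. We claim that $(1+A_1)^{-1}$ is bounded with respect to the $L_p$-norm. For $n=1$ this
is Step 1. Otherwise let $g_2\in C_c^\infty(0,\infty)$, and fix a real scalar function
$g_1\in C_c^\infty(\rz^{n-1})$ with $\|g_1\|_2=1$. Apply Step 1 to $g(x)=g_1(\eps x')g_2(x_n)$, and put
$V_\eps(x)=v(x'/\eps,x_n)$. Then
\[
 (1+b(\eps D',D_n))V_\eps=g_1\otimes g_2\quad\text{in }U,\qquad\|V_\eps\|_p\lesssim\|g_2\|_p.
\]
Testing with $V_\eps$ shows that $V_\eps$ is bounded in $L_2(\rz^{n-1};\wt H^m(0,\infty))$. For
$\varphi\in C_c^\infty$ we have $b(\eps D',D_n)^*\varphi\to b_1(D_n)^*\varphi$ in $L_2$ as $\eps\to0$. So a weak
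limit $V$ solves $(1+b_1(D_n))V=g_1\otimes g_2$ in $U$. It follows that
$\int g_1(x')V(x',\cdot)\,dx'=(1+A_1)^{-1}g_2$, and this function has $L_p$-norm $O(\|g_2\|_p)$.

By density and interpolation with $L_2$, the operator $(1+A_1)^{-1}$ maps $L_2\cap L_{p_*}$ into $L_{p_*}$, where
$p_*=-1/(m+\delta)\in(2,p]$.

\textbf{Step 3.} Let $-1<\re\zeta<2m$ and $e\in\cz^N$. The function $x_+^\zeta$ is the limit of
$x_+^\zeta\exp(-\eps x)$, whose Fourier transform is $\Gamma(\zeta+1)(\eps+i\xi)^{-\zeta-1}$. We multiply by
$b_1(\xi)$ and let $\eps\to0$. For $\re\eta>0$, the inverse Fourier transform of $\xi_\pm^{\eta-1}$ equals
$(2\pi)^{-1}\Gamma(\eta)\exp(\pm i\pi\eta/2)x^{-\eta}$ on $x>0$. Taking $\eta=2m-\zeta$, we find that
$b_1(D)(x_+^\zeta e)=x^{\zeta-2m}M(\zeta)e$ on $x>0$, where
\[
 M(\zeta)=\frac{\Gamma(\zeta+1)\Gamma(2m-\zeta)}{2\pi i}
 \Big(\exp(i\pi(m-\zeta))\,b_+-\exp(-i\pi(m-\zeta))\,b_-\Big).
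\]
This matrix is invertible except at isolated points.

If $m-\frac12<\re\zeta<2m$, then $\chi x_+^\zeta e\in\wt H^m(0,\infty)$, since its Fourier transform is
$O(\spk\xi^{-\re\zeta-1})$. Moreover,
\begin{equation}\label{eq:power}
 b_1(D)(\chi x_+^\zeta e)=\chi x^{\zeta-2m}M(\zeta)e+O(\spk x^{-1-2m})\qquad(x>0),
\end{equation}
locally uniformly in $\zeta$. Indeed, the kernel of $b_1(D)$ is $O(|x|^{-1-2m})$ off the origin, which gives
\eqref{eq:power} for $x\ge3$. For $0<x<3$ we use that $(1-\chi)x_+^\zeta$ is smooth, with derivatives of size
$O(\spk x^{\re\zeta})$.

\textbf{Step 4.} Choose an eigenvalue $\sigma$ of $b_-^{-1}b_+$ with $\arg\sigma=2\pi\delta$ and an eigenvector
$e$. Define $\kappa$ by \eqref{eq:kappa}. Then $M(\kappa)e=0$ and $\re\kappa=-1/p_*>m-\frac12$. Let $\gamma$ be
a small circle around $\kappa+2m$ on which $M$ is invertible and $-1/p_*<\re\zeta<2m$. Put
\[
 u_0=\chi x_+^\kappa e,\qquad
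 u_1=\frac1{2\pi i}\int_\gamma\chi x_+^\zeta M(\zeta)^{-1}e\,\frac{d\zeta}{\zeta-\kappa-2m}.
\]
Both functions belong to $\wt H^m(0,\infty)$. We have $u_1\in L_{p_*}$, while $u_0\notin L_{p_*}$. By
\eqref{eq:power} and Cauchy's formula, $A_1u_0=f_0$ and $A_1u_1=u_0+f_1$ with $f_0,f_1\in L_2\cap L_\infty$. Thus
\[
 (1+A_1)(u_0-u_1)=f_0-f_1-u_1\in L_2\cap L_{p_*},\qquad\text{but}\quad u_0-u_1\notin L_{p_*}.
\]
This contradicts Step 2 and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\subsection{Examples}\label{sec:examples}

Let $\Omega$ be a bounded $C^1$-domain. If $a_0$ is even or Hermitian, then $\calI(\Omega)=\{0\}$. So
(b)--(d) hold for all $1<p<\infty$, and by Theorem \ref{thm:facts}(ii) the family $\lambda(\lambda+\lambda_0+A_p)^{-1}$
is $\scrR$-bounded on sectors. This covers the restricted fractional Laplacian $(-\Delta)^m$ of any order
$2m>0$, all even strongly elliptic symbols with complex values, and the fractional Lam\'e systems
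\[
 a_0(x,\xi)=|\xi|^{2m}\Big(\mu_1(x)I+\mu_2(x)\frac{\xi\xi^{T}}{|\xi|^2}\Big),
 \qquad\mu_1,\mu_2\in C^\tau,\quad \mu_1,\ \mu_1+\mu_2\ge c>0.
\]

Now consider the scalar symbol
\[
 a_0(\xi)=|\xi|^{2m}\Big(1+i\tan(\omega)\frac{\xi_1}{|\xi|}\Big),\qquad0\le\omega<\frac\pi2,
\]
which defines a real operator. Here $\calI(x,\nu)=\{\pi^{-1}\arctan(\nu_1\tan\omega)\}$. The inner normal of
$\Omega$ takes both values $\pm e_1$, so the extreme points of $\calI(\Omega)$ are $\pm\omega/\pi$.
By Theorem \ref{thm:main}, maximal regularity holds in $L_p(\Omega)$ if and only if
\[
 \Big|\frac1p-\frac12\Big|<m+\frac12-\frac\omega\pi .
\]
The choice $m=\frac18$, $\omega=\frac\pi4$ gives the example in the introduction. On $\rz^n$ the same operator
has a bounded $H_\infty$-calculus in every $L_p$, $1<p<\infty$, by Mikhlin's theorem. The restriction on $p$ is
therefore caused by the boundary alone.

\end{document}
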